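\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newcommand{\parend}{\mathcal{P}ar\mathcal{E}nd}
\newcommand{\sparend}{\mathcal{SP}ar\mathcal{E}nd}
\newcommand{\phig}{\mathcal{P}_{\alpha}}
\newcommand{\pvect}{\mathcal{N}_{\alpha}}
\newcommand{\pfram}{\mathcal{F}_{\alpha}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\lifts}{\mathfrak{D}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\At}{\mathrm{At}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pdeg}{pdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
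\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Parabolic Higgs Bundles and Lifts of Vector Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{3}

\begin{abstract}
We give a short proof of the theorem of Logares and Martens that the moduli space of parabolic Higgs bundles on a curve has a Poisson structure which, over the moduli space of parabolic vector bundles, is dual to an Atiyah algebroid. The proof rests on one residue identity in a Lie algebra of differential operators on the universal bundle. It needs no deformation theory of framed objects, no reduction of a cotangent bundle and no density argument. It applies to every flag type, and also when no stable parabolic vector bundles exist.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The moduli space of Higgs bundles on a curve is symplectic, and carries Hitchin's integrable system \cite{Hi}. When the Higgs field is allowed to have poles, the symplectic form gives way to a Poisson structure, found by Bottacin \cite{Bo} and Markman \cite{Ma}.

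Logares and Martens \cite{LM} treated the moduli space $\phig$ in which one also records, at each pole, a flag preserved by the residue. An open subset $\phig^0$ of this space is a vector bundle over the moduli space $\pvect$ of parabolic vector bundles. Their main theorem \cite[Theorems 3.9 and 3.10]{LM} makes three assertions. The dual of $\phig^0$ is the Atiyah algebroid of a principal bundle of framings over $\pvect$; the bivector that Serre duality defines on $\phig$ is Poisson; and on $\phig^0$ this bivector is the one determined by the algebroid. These are Theorems \ref{atiyah}, \ref{jacobi} and \ref{linear} below.

The original proof goes through a larger, symplectic, space of framed Higgs bundles. We work directly on $\pvect$ and $\phig$. Cover the curve by two affine sets, and lift a vector field on the moduli space to a differential operator on the universal bundle over each of them. The resulting pairs $a=(a_0,a_1)$ form a Lie algebra, on which there is a linear form
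\[
\theta(a)=\Res\tr\bigl(\Phi\,(a_1-a_0)\bigr).
\]
Two applications of the Leibniz rule show that $d\theta$ is the \v{C}ech formula for Serre duality. The Jacobi identity is then $d^2\theta=0$. Over $\pvect$ the Atiyah algebroid is a quotient of the Lie algebra of pairs, and its bracket appears as the term $\theta([a,b])$ of $d\theta(a,b)$.

The argument gives slightly more than \cite{LM}. The principal bundle, which is constructed there for full flags and assumed to exist otherwise, is obtained for all flag types. The Jacobi identity is proved at every point of $\phig$, so $\pvect$ may be empty. Several ingredients come from earlier work, notably the differential operators from \cite{Bo} and the use of a one-form from \cite{BR}.

Section \ref{moduli} lists the standard facts that we use. Section \ref{poisson} contains the proof, followed by a short derivation of the complete integrability of the Hitchin system. Section \ref{further} compares the proof with earlier ones and gives the sources of its ideas. Appendix \ref{append} constructs the principal bundle.

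\subsection{Remark on notation}
We keep the terminology of \cite{LM}, and quote that paper by the numbering of its arXiv version. The weights are arbitrary, and $\pvect$ and $\phig$ denote moduli spaces of \emph{stable} objects. For generic weights, the standing assumption of \cite{LM}, these are the full moduli spaces. Everything is algebraic over $\CC$.

\section{Parabolic Higgs bundles and their moduli}\label{moduli}

\subsection{Parabolic bundles and Higgs fields}
Fix a smooth connected projective curve $X$ of genus $g$, with canonical bundle $K$, and a reduced divisor $D$ of $n$ points. A \emph{parabolic bundle} is a vector bundle $E$ with a flag and weights
\[
E|_p=E_{p,1}\supset\dots\supset E_{p,r(p)+1}=0,\qquad 0\le\alpha_1(p)<\dots<\alpha_{r(p)}(p)<1
\]
at each $p\in D$. We fix the rank $r$, the degree, the weights and the multiplicities $m_j(p)=\dim E_{p,j}/E_{p,j+1}$, and put
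\[
\Gr E=\bigoplus_{p,j}E_{p,j}/E_{p,j+1},\qquad \mathfrak{l}(E)=\bigoplus_{p,j}\End(E_{p,j}/E_{p,j+1}).
\]
A local endomorphism is \emph{parabolic} if it preserves the flags, and \emph{strongly parabolic} if it moreover acts as zero on $\Gr E$. This gives an exact sequence
\begin{equation}\label{levi}
0\to\sparend(E)\to\parend(E)\to\mathfrak{l}(E)\to0.
\end{equation}
The trace form is a perfect pairing of the first two terms, with values in $\cO(-D)$.

A \emph{Higgs field} is a section $\Phi$ of $\parend(E)\otimes K(D)$. For a subbundle $F\subset E$ put
\[
\pdeg F=\deg F+\sum_{p,j}\alpha_j(p)\dim\frac{F|_p\cap E_{p,j}}{F|_p\cap E_{p,j+1}}.
\]
The pair $(E,\Phi)$ is \emph{stable} if $\pdeg F/\rk F<\pdeg E/r$ for all $\Phi$-invariant subbundles $0\ne F\ne E$. The bundle $E$ is stable if $(E,0)$ is. We recall the usual consequence.

\begin{lemma}\label{simple}
If $(E,\Phi)$ is stable, every global parabolic endomorphism $u$ commuting with $\Phi$ is a scalar.
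\end{lemma}

\begin{proof}
The characteristic polynomial of $u$ is constant, so after subtracting a scalar we have $\det u=0$. Suppose $u\neq0$. Its kernel $F$ and the saturation $I$ of its image are then proper non-zero invariant subbundles, with $\rk F+\rk I=r$. For $0<t<1$ let $E_t\subset E$ consist of the sections whose value at each $p$ lies in $\sum_{\alpha_j(p)\ge t}E_{p,j}$. Every subbundle $G$ satisfies $\pdeg G=n\rk G+\int_0^1\deg(G\cap E_t)\,dt$. The map $u:E_t\to I\cap E_t$ has kernel $F\cap E_t$ and torsion cokernel. Hence $\pdeg E\le\pdeg F+\pdeg I$, which contradicts stability.
\end{proof}

\subsection{Serre duality}
To $(E,\Phi)$ we attach a complex and a subcomplex, in degrees $0$ and $1$, with differential $u\mapsto[u,\Phi]$:
\begin{align*}
C&=\bigl[\parend(E)\to\parend(E)\otimes K(D)\bigr],\\
C'&=\bigl[\sparend(E)\to\sparend(E)\otimes K(D)\bigr].
\end{align*}
Fix an affine open cover $X=U_0\cup U_1$ with $U_0\cap D=\emptyset$. On $U_0$, and so on $U_{01}=U_0\cap U_1$, every endomorphism is strongly parabolic. A \v{C}ech $1$-cocycle of $C$ is a triple
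\[
c=(s,\phi_0,\phi_1),\qquad \phi_1-\phi_0=[s,\Phi],
\]
with $s$ an endomorphism over $U_{01}$ and $\phi_i$ a Higgs field over $U_i$. The coboundary of a $0$-cochain $(u_0,u_1)$ is $(u_1-u_0,[u_0,\Phi],[u_1,\Phi])$.

Write $\Res$ for the sum of the residues at the points of $X\setminus U_0$, and put $\langle\phi,s\rangle=\Res\tr(\phi s)$. For any two cocycles of $C$ set
\begin{equation}\label{Omega}
\Omega(c,c')=\langle\phi_1,s'\rangle-\langle\phi'_0,s\rangle .
\end{equation}
When $c'$ is a cocycle of $C'$, this is the cup product followed by the trace, and depends only on the cohomology classes. Serre duality says that $\HH^i(C)$ is dual to $\HH^{2-i}(C')$, the pairing for $i=1$ being $\Omega$. It also says that $\langle\ ,\ \rangle$ makes $H^0(\parend(E)\otimes K(D))$ dual to $H^1(\sparend(E))$.

\subsection{The moduli spaces}
We use the following foundational facts from \cite{MS,Y1,Y2}; see also \cite{BR,BY}, and \cite[Chapter 4]{HL} for local universal families on such quotients.

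\begin{itemize}
\item[(M1)] Stability is open in families. The moduli spaces $\pvect$ and $\phig$ exist and are smooth. Each is covered by \emph{charts}, that is, \'etale maps from affine varieties $S$ with a universal family on $S\times X$. Two families with the same classifying map are isomorphic locally on the base, by an isomorphism unique up to a scalar function.
\item[(M2)] The Kodaira--Spencer maps $T_E\pvect\to H^1(\parend(E))$ and $T_{(E,\Phi)}\phig\to\HH^1(C)$ are isomorphisms.
\end{itemize}

By Lemma \ref{simple}, duality and Riemann--Roch, the cohomology groups of the sheaves above have constant dimension on $\pvect$, and those of $C$ and $C'$ have constant dimension on $\phig$. By Grauert's theorem they form vector bundles and commute with base change. Thus (M2) and Serre duality hold for sections over a chart $S$, with cochains taken on the affine sets $S\times U_i$ and pairings valued in $\cO(S)$.

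In particular the spaces $H^1(\sparend(E))$ form a vector bundle $A$ on $\pvect$, and the cohomology sequence of \eqref{levi} gives
\begin{equation}\label{seq}
0\to\Ad\to A\to T\pvect\to0,
\end{equation}
where $\Ad$ has fibres $\mathfrak{l}(E)/\CC\,\id$. By duality, the total space of $A^*$ classifies stable parabolic bundles with a Higgs field. It is therefore the open subset $\phig^0\subset\phig$ on which $E$ is stable.

\section{The Poisson structure}\label{poisson}

\subsection{Preliminaries}

\subsubsection{Algebroids and their duals}\label{algebroids}
We refer to \cite{At,Mac} for this paragraph. The sections of the \emph{Atiyah algebroid} $\At(P)=TP/G$ of a principal $G$-bundle $P\to M$ are the invariant vector fields on $P$. Projection to $M$ gives the \emph{Atiyah sequence}
\[
0\to\Ad(P)\to\At(P)\to TM\to0.
\]
A \emph{derivation} of a vector bundle $V$ over a vector field $v$ is a $\CC$-linear sheaf map $\nabla:V\to V$ with $\nabla(fe)=v(f)e+f\nabla e$. If $P$ is the frame bundle of $V$, the sections of $\At(P)$ are the pairs $(v,\nabla)$, the bracket is the commutator, and $\Ad(P)=\End V$ consists of the pairs with $v=0$.

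A section $\sigma$ of a Lie algebroid defines a fibrewise linear function $\ell_\sigma$ on the dual bundle. The Poisson structure of the dual satisfies
\begin{equation}\label{courant}
\{\ell_\sigma,\ell_\tau\}=\ell_{[\sigma,\tau]}.
\end{equation}
For an algebroid of positive rank this determines the bivector, since the $d\ell_\sigma$ span the cotangent spaces away from the zero section. (If an Atiyah algebroid has rank zero, its base is discrete and all bivectors vanish.)

\subsubsection{Lifts of vector fields}
Let $\cE$ be a family of parabolic bundles on $S\times X$, with $S$ smooth and affine. We regard a vector field $v$ on $S$ as one on $S\times X$. A derivation of $\cE$ over $v$ is linear over the functions on $X$. It therefore restricts to each $S\times\{p\}$, and also acts on $\cE\otimes K(D)$.

\begin{definition}
A \emph{lift} of $v$ is a pair $a=(a_0,a_1)$, where $a_i$ is a derivation of $\cE|_{S\times U_i}$ over $v$ that preserves the flags. We put $\hat a=a_1-a_0$, an endomorphism of $\cE|_{S\times U_{01}}$. If the family has a Higgs field $\Phi$, we also put
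\[
c(a)=(\hat a,[a_0,\Phi],[a_1,\Phi]),
\]
which is a cocycle of $C$.
\end{definition}

The lifts form an $\cO(S)$-module $\lifts_S$, which is a Lie algebra under the componentwise commutator. This Lie algebra acts on $\cO(S)$ by $a(f)=v(f)$. The lifts of $v=0$ are the $0$-cochains of $\parend(\cE)$, and on them $a\mapsto\hat a$ and $a\mapsto c(a)$ are the coboundary maps.

\begin{lemma}\label{lift}
\leavevmode
\begin{enumerate}
\item[(a)] Every vector field $v$ has a lift $a$, and $\hat a$ and $c(a)$ represent the Kodaira--Spencer classes of $v$ for $\cE$ and for $(\cE,\Phi)$.
\item[(b)] On a chart of $\phig$, every cocycle of $C$ has the form $c(a)$.
\item[(c)] On a chart of $\pvect$, every endomorphism over $S\times U_{01}$ has the form $\hat a$, and $\hat a=0$ only if $a\in\cO(S)\,\id$.
\end{enumerate}
\end{lemma}

\begin{proof}
Locally on $S\times X$, take a frame adapted to the flags and differentiate coefficients along $v$. Two such derivations differ by a section of $\parend(\cE)$. This sheaf has no $H^1$ on the affine set $S\times U_i$, so $a_i$ exists.

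The first order deformation in the direction $v$ is the pull-back of the family along $f\mapsto f+\epsilon v(f)$, where $\epsilon^2=0$. Over $U_i$ the map $1+\epsilon a_i$ identifies its parabolic bundle with the constant deformation. The transition function is then $1+\epsilon\hat a$, and the Higgs field is $\Phi+\epsilon[a_i,\Phi]$. This proves (a).

Given a cocycle as in (b) or (c), use (M2) to choose $v$ with the same class. Lift $v$, and remove the remaining coboundary by adding a lift of zero. Finally, if $\hat a=0$ in (c), then $v=0$ by (M2). So $a$ is a global parabolic endomorphism, and is scalar by Lemma \ref{simple}.
\end{proof}

\subsection{The algebroid and the bracket}

\subsubsection{The Atiyah sequence}
A \emph{framing} of $E$ is a choice of basis in each summand of $\Gr E$. The moduli space $\pfram$ of framed stable parabolic bundles is a principal bundle over $\pvect$ with group
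\[
\mathcal{L}=\Bigl(\prod_{p,j}\GL(m_j(p))\Bigr)\big/\CC^*.
\]
Over a chart it is the product of the frame bundles of the summands of $\Gr\cE$, divided by the scalars (Appendix \ref{append}). By \ref{algebroids}, the sections of $\At(\pfram)$ over the chart are therefore the pairs $(v,\nabla)$, with $\nabla$ a derivation of $\Gr\cE$ over $v$ preserving each summand, modulo scalar functions.

\begin{theorem}\label{atiyah}
There is an isomorphism $A\cong\At(\pfram)$ that identifies \eqref{seq} with the Atiyah sequence of $\pfram$.
\end{theorem}

\begin{proof}
On a chart $N$ of $\pvect$ consider the two $\cO(N)$-linear maps
\begin{align*}
\kappa&:\lifts_N\to\Gamma(N,A),& a&\mapsto[\hat a],\\
\gamma&:\lifts_N\to\Gamma(N,\At(\pfram)),& a&\mapsto(v,\Gr a_1).
\end{align*}
By Lemma \ref{lift}(c), $\kappa$ is onto, and its kernel consists of the sums of a strongly parabolic $0$-cochain and a scalar function. This is also the kernel of $\gamma$, by definition and because $U_0$ misses $D$. The map $\gamma$ is onto as well: every $v$ has a lift, and by \eqref{levi} every section of $\mathfrak{l}(\cE)$ is $\Gr u$ for a parabolic endomorphism $u$ on the affine set $N\times U_1$.

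Hence $\kappa(a)\mapsto\gamma(a)$ is an isomorphism. It respects the maps to $T\pvect$ by Lemma \ref{lift}(a). It respects the maps from $\Ad$, because the connecting homomorphism of \eqref{levi} sends $\Gr u$ to $[u]=\kappa(0,u)$. It commutes with \'etale base change and with isomorphisms of families, so it glues over $\pvect$.
\end{proof}

This makes $A$ a Lie algebroid. Since $\gamma$ preserves commutators, its bracket is
\begin{equation}\label{bracket}
[\kappa(a),\kappa(b)]=\kappa([a,b]).
\end{equation}

\subsubsection{A residue identity}
For a family $(\cE,\Phi)$ over $S$ and $a,b\in\lifts_S$, define the functions
\[
\theta(a)=\langle\Phi,\hat a\rangle,\qquad
\omega(a,b)=\Omega(c(a),c(b))=\langle[a_1,\Phi],\hat b\rangle-\langle[b_0,\Phi],\hat a\rangle .
\]

\begin{lemma}\label{key}
We have $\omega(a,b)=a(\theta(b))-b(\theta(a))-\theta([a,b])$.
\end{lemma}

\begin{proof}
In a local frame a derivation $\nabla$ over $v$ is $v$ plus a matrix, so $v(\tr\phi)=\tr[\nabla,\phi]$. Moreover $v$ commutes with $\Res$. We may thus differentiate $\theta(b)$ by means of $a_1$, and $\theta(a)$ by means of $b_0$:
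\begin{align*}
a(\theta(b))&=\langle[a_1,\Phi],\hat b\rangle+\langle\Phi,[a_1,\hat b]\rangle,\\
b(\theta(a))&=\langle[b_0,\Phi],\hat a\rangle+\langle\Phi,[b_0,\hat a]\rangle.
\end{align*}
Subtract, and use $[a_1,b_1-b_0]-[b_0,a_1-a_0]=[a_1,b_1]-[a_0,b_0]$.
\end{proof}

In other words $\omega=d\theta$ in the Chevalley--Eilenberg complex of the Lie algebra $\lifts_S$ with coefficients in $\cO(S)$. So $\omega$ is antisymmetric and $d\omega=0$.

\subsubsection{The Jacobi identity}
The inclusion $C'\subset C$ induces the bundle map\footnote{In \cite[\S3.2.1]{LM} the dual complex has differential $-[\,\cdot\,,\Phi]$ and is mapped to $C$ by $(\id,-\id)$. That map identifies it with $C'$, so $\sharp$ is the map defined there. Formula \eqref{Omega} fixes the sign convention in Serre duality.}
\[
\sharp:T^*\phig\cong\HH^1(C')\longrightarrow\HH^1(C)\cong T\phig,
\]
and we set $\{f,f'\}=\sharp(df)(f')$.

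Let $f$ be a function on a chart $S$ of $\phig$. Choose a cocycle of $C'$ representing $df$. By Lemma \ref{lift}(b) it equals $c(h)$ for some $h\in\lifts_S$, which we call a \emph{Hamiltonian lift} for $f$. By Lemma \ref{lift}(a) and Serre duality, $h$ is a lift of $\sharp(df)$, and
\begin{equation}\label{ham}
\omega(a,h)=a(f)\qquad\text{for all }a\in\lifts_S.
\end{equation}
Adding a strongly parabolic $0$-cochain to $h$ gives another Hamiltonian lift for $f$.

\begin{theorem}\label{jacobi}
The map $\sharp$ is a Poisson structure on $\phig$.
\end{theorem}

\begin{proof}
Let $h_1,h_2,h_3$ be Hamiltonian lifts for $f_1,f_2,f_3$. By \eqref{ham},
\[
\{f_1,f_2\}=h_1(f_2)=\omega(h_1,h_2),
\]
so the bracket is antisymmetric. Let $J$ be the cyclic sum of $\{f_1,\{f_2,f_3\}\}$. Using \eqref{ham} again,
\begin{align*}
0=d\omega(h_1,h_2,h_3)&=\sum_{\mathrm{cyclic}}\Bigl(h_1\bigl(\omega(h_2,h_3)\bigr)-\omega([h_1,h_2],h_3)\Bigr)\\
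&=J-\sum_{\mathrm{cyclic}}[h_1,h_2](f_3)=J-2J.\qedhere
\end{align*}
\end{proof}

\subsubsection{Restriction of the bracket}

\begin{theorem}\label{linear}
On $\phig^0=A^*$, the Poisson structure $\sharp$ is the one determined by the Atiyah algebroid $A$.
\end{theorem}

\begin{proof}
Take a chart $N$ of $\pvect$ over which $A^*$ has a basis of Higgs fields $\psi_1,\dots,\psi_m$. Then $S=N\times\CC^m$, with the pulled back bundle and $\Phi=\sum y_k\psi_k$, is a chart of $\phig^0$, and such charts cover $\phig^0$. Extending operators linearly in the $y_k$ makes $\lifts_N$ a Lie subalgebra of $\lifts_S$. For $a\in\lifts_N$ we have $\theta(a)=\ell_{\kappa(a)}$. By \eqref{courant} and \eqref{bracket}, we must show that
\[
\{\theta(a),\theta(b)\}=\theta([a,b])\qquad\text{for }a,b\in\lifts_N.
\]

Let $h$ be a Hamiltonian lift for $\theta(a)$. The vector field $\partial/\partial y_k$ acts on the pulled back bundle, and so has a lift $\partial_k$ with $c(\partial_k)=(0,\psi_k,\psi_k)$. By \eqref{Omega} and \eqref{ham},
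\[
\langle\psi_k,\hat h\rangle=\omega(\partial_k,h)=\partial_k(\theta(a))=\langle\psi_k,\hat a\rangle .
\]
By Serre duality, $\hat h$ and $\hat a$ have the same class in $H^1(S\times X,\sparend(\cE))$. After adding a strongly parabolic $0$-cochain to $h$, we may assume $\hat h=\hat a$. Choose likewise a Hamiltonian lift $h'$ for $\theta(b)$ with $\hat h'=\hat b$.

The cocycles $c(a-h)$ and $c(b-h')$ both have first component zero, so $\Omega$ vanishes on them. Expanding, and using \eqref{ham} and Lemma \ref{key}, we get
\begin{align*}
0=\omega(a-h,b-h')&=\omega(a,b)-a(\theta(b))+b(\theta(a))+\omega(h,h')\\
&=-\theta([a,b])+\{\theta(a),\theta(b)\}.\qedhere
\end{align*}
\end{proof}

This completes the proof of the main theorem.

\subsection{The Hitchin system}
Formula \eqref{Omega} also leads quickly, along standard lines, to the integrability statement \cite[Theorem 3.14]{LM}. Assume here that $n\ge1$ and $\delta=2g-2+n>0$. The Hitchin map is
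\[
\chi:\phig\to\cH=\bigoplus_{k=1}^rH^0(K(D)^k),\qquad (E,\Phi)\mapsto\bigl(\tfrac1k\tr\Phi^k\bigr)_k.
\]
By Newton's identities, using the characteristic polynomial instead changes $\chi$ by an automorphism of the variety $\cH$ compatible with restriction to $D$. Let $\cH_0\subset\cH$ be the subspace of sections vanishing on $D$. Riemann--Roch shows that it has codimension $l=nr-1$, and that
\[
\dim\phig=\delta r^2+1,\qquad \dim\cH=\tfrac12\delta r(r+1)+r(1-g)=\tfrac12(\dim\phig+l).
\]
The following statement therefore says that $\chi$ is a completely integrable system.

\begin{theorem}\label{hitchin}
The components of $\chi$ Poisson-commute, and those that factor through $\cH/\cH_0$ are Casimirs. Over a dense open subset of $\cH$, the map $\chi$ is a surjective submersion, its fibres are finite disjoint unions of Jacobians, and $\sharp$ has corank $l$.
\end{theorem}

\begin{proof}
By Serre duality, a linear form on the $k$-th summand of $\cH$ pulls back to $f=\frac1k\Res(\xi\tr\Phi^k)$, for a section $\xi$ of $K(D)^{1-k}$ on $U_{01}$. As $a(f)=\langle[a_1,\Phi],\xi\Phi^{k-1}\rangle$, the cocycle $(\xi\Phi^{k-1},0,0)$ represents $df$. The form $\Omega$ vanishes on any two such cocycles, so these functions commute. If the linear form factors through restriction to $D$, we can take $\xi$ regular on $U_1$. The cocycle is then the coboundary in $C$ of $(0,\xi\Phi^{k-1})$, so $\sharp(df)=0$.

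The characteristic polynomial defines a spectral curve in the total space of $K(D)$. The generic one is smooth, connected and unramified over $D$. Indeed, this is clear for $r=1$. For $r\ge2$ the degree of $K(D)^r$ is positive and at least $2g$, so it has a section $q$ with simple zeros, all outside $D$, and $\lambda^r=q$ is such a curve.

By \cite[Proposition 3.6]{BNR}, direct image is a bijection from line bundles on such a curve to pairs $(E,\Phi)$, without flags, having that spectral curve. These pairs have no proper non-zero invariant subbundles, since the characteristic polynomial is irreducible. The invariant flags correspond to the ways of distributing the distinct eigenvalues at each $p$ among the graded pieces. So a non-empty finite disjoint union of Jacobians maps bijectively to the fibre of $\chi$. By generic smoothness, $\chi$ is a submersion along the generic fibre, and this bijection is then an isomorphism.

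At a point of such a fibre, $\HH^0(C/C')$ is the centralizer of the residues in $\mathfrak{l}(E)$, which has dimension $nr$. The exact sequence
\[
0\to\HH^0(C)=\CC\to\HH^0(C/C')\to\ker\sharp\to0
\]
gives the corank.
\end{proof}

\section{Further remarks}\label{further}

\subsection{Comparison with Logares--Martens}
The facts of Section \ref{moduli} are common to both proofs, and are needed already to define $A$ and $\sharp$. Beyond them, the proof in \cite{LM} has five steps:
\begin{enumerate}
\item construct $\pfram$, for full flags, inside the moduli space of framed parabolic sheaves of \cite{HJS};
\item describe the tangent spaces of $\pfram$ and $T^*\pfram$ by deformations of framed objects;
\item identify the canonical symplectic form of $T^*\pfram$ with a Serre duality pairing;
\item pass to the quotient by $\mathcal{L}$;
\item extend the Jacobi identity from $\phig^0$ to $\phig$ by density.
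\end{enumerate}
Here a frame bundle replaces (1), and Lemma \ref{lift}, which concerns only unframed objects, replaces (2). Lemma \ref{key} and its two consequences replace (3)--(5).

Step (3) is longer than it appears. It is deduced in \cite{LM} from a characterization of the canonical structure of a cotangent bundle by antisymmetry and by the maps it induces on the vertical subbundle and on the quotient \cite[\S3.1.1]{LM}. These properties do not determine it: they persist when the pull-back of a two-form on the base is added to the symplectic form. A cocycle computation of the kind made in \cite{BR,Bo,Ma} is needed to complete that step. No such result is quoted in our proof.

Step (5) uses the irreducibility of $\phig$ (see \cite{Y2,BY}), which makes $\phig$ a partial compactification of $A^*$ provided that $\pvect\neq\emptyset$. This proviso can fail. Take $X=\mathbb{P}^1$, $n\ge3$, rank $2$, odd degree, and full flags with $\sum_p(\alpha_2(p)-\alpha_1(p))<1$. For a line subbundle $F$, the number $2\pdeg F-\pdeg E$ has the sign of the odd integer $2\deg F-\deg E$. So the weights are generic, and the larger summand in a splitting of $E$ always destabilizes it. Thus $\pvect$ is empty, while $\phig$ is non-empty of dimension $4n-7$ by Theorem \ref{hitchin}. Theorem \ref{jacobi} covers this case.

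\subsection{Comparison with other work}
Reduction from framed bundles goes back to Markman \cite{Ma}. The method of \cite{LM} was extended to stacky curves by Kydonakis, Sun and Zhao \cite{KSZ}. Kydonakis and Zhao treat parahoric torsors by means of level structures and a density argument \cite[Theorem 5.23]{KZ}. Biswas, Logares and Pe\'on-Nieto \cite{BLP1,BLP2} show that moduli spaces of framed Higgs bundles are exact symplectic, and that forgetting the framing is a Poisson map. Of these papers, \cite{BLP2,KSZ,KZ} allow general reductive groups, which we have not considered. For recent results on the symplectic leaves, building on \cite{LM}, see \cite{LL}.

The closest antecedent of Lemma \ref{key} is the theorem of Biswas and Ramanan \cite{BR} that the symplectic form on a moduli space of Higgs bundles is the differential of a tautological one-form, together with its framed versions in \cite{BLP1,BLP2}. Our $\theta$ can be viewed as the framed one-form evaluated on invariant vector fields. The description of vector fields by local differential operators on a universal bundle is used by Bottacin \cite{Bo}, and reappears in the direct verifications of Jacobi identities by Polishchuk \cite{Po} and Balduzzi \cite{Ba}. The passage from a closed two-form on a Lie algebroid to a Poisson bracket, and from a Liouville form to the bracket \eqref{courant}, is familiar in geometric mechanics; see de Le\'on, Marrero and Mart\'inez \cite[\S3]{dLMM}.

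What is specific to the present proof is that $\theta$ and $\omega$ are kept on the Lie algebra of lifts. In general they do not descend to tangent vectors of $\phig$, and the usual remedy is to enlarge the moduli space until they do. Lemma \ref{lift}(b) makes this unnecessary, because a lift retains the whole cocycle, and can thus represent a covector as well as a vector.

\appendix
\section{The principal bundle of framings}\label{append}

If $D$ is empty, take $\pfram=\pvect$. Otherwise, for a chart $N$ of $\pvect$, let $\mathrm{Fr}_N$ be the fibre product of the frame bundles of the vector bundles $\cE_{p,j}/\cE_{p,j+1}$ on $N$. Then $\mathrm{Fr}_N/\CC^*$ is a principal $\mathcal{L}$-bundle, on which scalar automorphisms of $\cE$ act trivially. The local isomorphisms of (M1) therefore induce canonical identifications over the fibre products of charts, and these satisfy the cocycle condition. By \'etale descent we obtain a principal $\mathcal{L}$-bundle $\pfram\to\pvect$.

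By (M1) again, a family of framed stable parabolic bundles is locally a pull-back of $\cE$ together with a framing, the latter well defined up to a scalar function. Such families have no non-trivial automorphisms, so local ones glue uniquely. Their isomorphism classes over a base $T$ are thus the morphisms $T\to\pfram$. Hence $\pfram$ is the moduli space of framed stable parabolic bundles, for every flag type.

\end{document}
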